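\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Freud's Conjecture to All Orders]{Jost Functions for Unbounded Jacobi Matrices:
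Freud's Conjecture to All Orders and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an even measure on $\bbR$ with Jacobi parameters $a_n$. For $\beta>1$, we prove that $a_n$ has a complete asymptotic series with leading term $\alpha n^{1/\beta}$ if and only if $d\mu=e^{-Q}dx$, where $Q$ is smooth and has a complete, differentiable asymptotic series with leading term $\kappa|x|^\beta$. For linear growth, meromorphy replaces smoothness: $a_n$ has a complete series, with decaying terms of alternating sign allowed, if and only if the weight is entire meromorphic and its logarithm has a complete series in every horizontal strip. The alternating terms are absent exactly when the weight has no complex zeros.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mu$ be an even probability measure on $\bbR$ with infinite support and finite moments. Its orthonormal polynomials satisfy
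\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+a_np_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
where the $a_n>0$ are the off-diagonal entries of a Jacobi matrix with zero diagonal. We look for conditions on $\mu$ that are necessary and sufficient for a prescribed behavior of the $a_n$ when $a_n\to\infty$.

For bounded Jacobi matrices there are many equivalences of this kind. Our model is a theorem of Simon \cite{Jost3}, which builds on \cite{Jost2,MSF}: exponentially converging Jacobi parameters have a complete asymptotic series in exponentials if and only if the Jost function is entire meromorphic.

For unbounded matrices, the two directions have been studied separately and under different hypotheses. Freud \cite{Fr} conjectured that $n^{-1/\beta}a_n$ converges for the weight $e^{-|x|^\beta}$. Lubinsky--Mhaskar--Saff \cite{LMS} proved this for a large class of weights $e^{-Q}$; see \cite{KM,LL,LKMK} for refinements. Series to all orders are known when $Q$ is a polynomial \cite{MNZ,BMN,DKMVZ}, also with an extra factor $|x|^\rho$ (see \cite{CFJ} and its references). In the other direction, regularity of the $a_n$ gives absolute continuity and formulae for the weight at a fixed point \cite{JN,AG,Yaf}. Kreimer--Last--Simon \cite{KLS}, treating the parallel problem at the edge of a bounded spectrum, observed that side conditions such as monotonicity and convexity stand in the way of an exact equivalence. We will see that complete asymptotic series need no side conditions.

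\begin{definition}
A \emph{monomial} is a function $t^s\log^kt$ with $s\in\bbC$ and $k\in\{0,1,\dots\}$. Its \emph{exponent} is $s$ and its \emph{order} is $\Rea s$. A \emph{finite series} is a finite linear combination of monomials. A function or sequence $f$ has a \emph{complete series} if, for every $N$, it differs from some finite series by $O(t^{-N})$ as $t\to+\infty$. The order of $f$ is the largest order of a term that occurs, and $f$ has \emph{leading term} $ct^\rho$ if $f-ct^\rho$ has order less than $\rho$. The series is \emph{differentiable} if $f$ is $C^\infty$ and the expansion may be differentiated termwise any number of times.
\end{definition}

The terms of a complete series are unique. Writing $\Beta$ for Euler's beta function, our first result is

\begin{theorem}\label{T1.1}
Let $\beta>1$, $\alpha>0$, and $\kappa=(2\alpha)^{-\beta}\Beta(\frac\beta2,\frac12)$. The following are equivalent:
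\begin{enumerate}
\item[(a)] $a_n$ has a complete series with leading term $\alpha n^{1/\beta}$.
\item[(b)] $d\mu=e^{-Q}dx$, where $Q\in C^\infty(\bbR)$ has a differentiable complete series with leading term $\kappa x^\beta$.
\end{enumerate}
\end{theorem}

At $\beta=1$ the answer changes. The natural length scale for \eqref{1.1} is $\sum_{m\le n}a_m^{-1}$. This is now a multiple of $\log n$, so powers of $n$ play the part of the exponentials in \cite{Jost3}. We must also allow \emph{alternating terms}, that is, monomials multiplied by $(-1)^n$. The series then takes the form
\begin{equation}\label{1.2}
a_n\sim a^+(n)+(-1)^na^-(n).
\end{equation}

\begin{theorem}\label{T1.2}
Let $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $a_n$ has a complete series \eqref{1.2} in which $a^+$ has leading term $\alpha n$ and $a^-$ has negative order.
\item[(b)] $d\mu=w\,dx$, where $w$ is entire meromorphic, and finite and strictly positive on $\bbR$. In each strip $|\Ima z|\le\sigma$, $w$ has finitely many zeros and poles, and $Q=-\log w$ has a complete series with leading term $\pi z/2\alpha$, uniformly as $\Rea z\to+\infty$.
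\end{enumerate}
\end{theorem}

\begin{theorem}\label{T1.3}
Suppose the conditions of Theorem~\ref{T1.2} hold. Then $a^-=0$ if and only if $1/w$ is entire. Otherwise, let $z_1,\dots,z_J$ be the zeros of $w$ in the upper half-plane that are closest to $\bbR$. Then the terms of highest order in $a^-$ are
\[
\sum_{j=1}^J\pi_j(\log n)\,n^{iz_j/\alpha},
\]
where $\pi_j$ is a nonzero polynomial and $1+\deg\pi_j$ is the multiplicity of $z_j$.
\end{theorem}

\begin{remarks}
1. For $\beta<1$ the moment problem is indeterminate, so the $a_n$ do not single out a measure. The theorems thus cover every power growth rate for which they do.

2. Linear growth is the case predicted for the Lanczos coefficients of chaotic quantum systems \cite{PCASA}. In that setting, Dodelson \cite{Dod} gave perturbative evidence that a series without alternating terms makes $w$ meromorphic and free of zeros, and he found at first order that an alternating term creates a zero. Theorems~\ref{T1.2} and \ref{T1.3} prove these statements and supply their converses.

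3. For example, $e^{-(1+x^2)^{\beta/2}}$ gives a complete series for every real $\beta>1$, but not for $\beta=1$. By Stirling's formula, any finite product $\prod_j|\Gamma(c_j+id_jx)|^2$ with $c_j,d_j>0$ gives a complete series with no alternating terms.

4. We do not treat measures that are not even, or weights that are singular at a real point.
\end{remarks}

In Section~\ref{s2}, we construct the Jost function and prove Theorem~\ref{T1.3}. In Section~\ref{s3}, we prove (a)$\Rightarrow$(b) in both theorems. There the turning point is crossed by means of a summation identity for $p_n^2$, with no special functions. Section~\ref{s4} shows that (a) survives rational changes of the weight. Section~\ref{s5} shows that Jost functions that agree to high order at infinity have Jacobi parameters that agree to high order. In Section~\ref{s6}, we match a given weight to any order by one that obeys (a), which yields (b)$\Rightarrow$(a).

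\section{The Jost Function and the Zeros of the Weight}\label{s2}

Fix $\beta\ge1$, put $\lambda=1/\beta$, and scale so that $\alpha=\frac12$. Series in $n$ may contain alternating terms if $\beta=1$, but not if $\beta>1$. For $0<\delta<\lambda$, let $\cJ_\delta$ be the set of $\mu$ obeying (a) for which $2n^{-\lambda}a^+(n)-1$ and $a^-(n)$ have order less than $-\delta$. Until Section~\ref{s6}, $\mu\in\cJ_\delta$. Since $\sum a_n^{-1}=\infty$, the Weyl disks shrink to a point and the $p_n$ are a basis of $L^2(d\mu)$ \cite{Akh}. We write $\bbC_+$ for the open upper half-plane and
\begin{gather*}
\veps=\delta/4,\qquad \Omega_n=\{|z|\le2n^\veps\},\qquad f^*(z)=\ol{f(\bar z)},\qquad D=t\,\tfrac{d}{dt},\\
\Phi_n=p_{n+1}+ip_n,\qquad q_n(z)=\int\frac{p_n(t)\,d\mu(t)}{t-z}.
\end{gather*}
We often use the fact that a finite series that converges at infinity converges to its constant term.

We begin with approximate solutions. Building Jost solutions from these is classical (see \cite{Yaf}); what we need is uniformity on the growing disks $\Omega_n$.

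\begin{lemma}\label{L2.1}
For every large $N$, there are functions
\[
F_n=\sqrt2\,(-i)^ne^{\Theta_n(z)}\quad(\beta>1),\qquad
F_n=\sqrt2\,(-i)^nn^{iz-1/2}g_n(z)\quad(\beta=1),
\]
with $\Theta_n,g_n$ real for imaginary $z$, such that uniformly on $\Omega_n$:
\begin{enumerate}
\item[(i)] $\Theta_n$ is a finite series in $n$ without constant term, with coefficients polynomial in $z$. Moreover, $\Theta_n=O(n)$, $\Theta_n'\sim i(1-\lambda)^{-1}n^{1-\lambda}$, and $\Theta_n^{(k)}=O(n^{1-\lambda})$ for $k\ge1$.
\item[(ii)] $g_n-1$ is a finite series of order less than $-\delta$, and is $O(n^{-\veps})$. Its coefficients are rational in $z$, with poles in $\Ima z<0$.
\item[(iii)] $F_{n+1}/F_n=-i+O(n^{-\veps})$, and
\begin{align*}
e_n&:=(a_{n+1}F_{n+1}+a_nF_{n-1})/F_n-z=O(n^{-N}),\\
\omega_n&:=\tfrac i2a_{n+1}(F_{n+1}F_n^*-F_{n+1}^*F_n)=1+O(n^{1-N}).
\end{align*}
\end{enumerate}
If $\beta=1$, estimates involving $F_n$ or $F_n^*$ hold outside fixed small disks about their poles.
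\end{lemma}

\begin{proof}
Give $c(z)n^s\log^kn$ the \emph{weight} $\Rea s+j\veps$, where $j\geq0$ is the least integer with $c=O(|z|^j)$ at infinity. Terms of weight less than $\rho$ are $O(n^\rho)$ on $\Omega_n$.

Let $\beta>1$ and $\theta_n=\Theta_n-\Theta_{n-1}$. The equation $e_n=0$ reads
\[
(a_{n+1}/a_n)e^{\theta_{n+1}}-e^{-\theta_n}=iz/a_n .
\]
Write it as $2\theta=iz/a+\mathcal R[\theta]$. On series of weight at most $\veps-\lambda$, the map $\mathcal R$ lowers the weight of differences by at least $\lambda-\veps$. So iteration gives a formal solution, and $\partial_z\theta-in^{-\lambda}$ has weight less than $-\lambda$. Let $\Theta$ be the formal antidifference of $\theta$ without constant term, truncated at a sufficiently low weight.

Let $\beta=1$. Now $e_n=0$ reads
\[
a_{n+1}(1+\tfrac1n)^{iz-1/2}g_{n+1}-a_n(1-\tfrac1n)^{iz-1/2}g_{n-1}-izg_n=0 .
\]
Expanded in $n$, the left side is $(T_0+T_1)g$, where
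\[
T_0\bigl(g^++(-1)^ng^-\bigr)=Dg^+-(-1)^n(D+2iz)g^-,
\]
and $T_1$ lowers the order by more than $\delta$ and the weight by at least $2\veps$. On terms of negative order, $T_0$ is invertible and its inverse does not raise the weight. Take for $g$ a sufficiently long truncation of $\sum_{j\ge0}(-T_0^{-1}T_1)^j1$. Poles arise only at $z=is/2$, when $D+2iz$ is inverted on an alternating term with exponent $s$.

Both equations are real for imaginary $z$. It remains to treat $\omega_n$. We have
\[
\omega_n=a_{n+1}F_nF_n^*\bigl(1+O(n^{-\veps})\bigr),\qquad
\omega_n-\omega_{n-1}=\tfrac i2(e_n-e_n^*)F_nF_n^*,
\]
so $\omega_n$ has a nonzero limit, with relative error $O(n^{1-N})$. For $\beta=1$ the limit is plainly $1$. For $\beta>1$ its logarithm is the limit of $\lambda\log n+\Theta_n+\Theta_n^*$, which has no constant term.
\end{proof}

In particular, $a_n|F_n|^2\to1$ uniformly on $\Omega_n\cap\bbR$.

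\begin{proposition}\label{P2.2}
There are a function $u$, the Jost function, and a solution $f_n$ of the recursion for $n\geq1$, both independent of $N$, with these properties.
\begin{enumerate}
\item[(i)] $u$ is analytic in $\bbC_+$, continuous and nonvanishing on $\ol{\bbC_+}$, and positive on the imaginary axis. On $\Omega_n\cap\ol{\bbC_+}$,
\begin{equation}\label{2.1}
u=-ia_{n+1}F_n\Phi_n\bigl(1+O(n^{-\veps})\bigr).
\end{equation}
The branch $U=\log u$ that is real on the imaginary axis is $O(|z|^{2/\veps})$ at infinity.
\item[(ii)] On $\bbR$, $u$ and $f_n$ are $C^\infty$, $d\mu=w\,dx$, and
\begin{equation}\label{2.2}
w=\frac1{\pi|u|^2},\qquad p_n=\Rea(\bar uf_n),\qquad q_n(x+i0)=\frac{if_n}u .
\end{equation}
Also, $\partial_x^k(f_n-F_n)=O(n^{k+1-N})$ for $|x|\le n^\veps$ and $k<N-1$.
\item[(iii)] If $\beta=1$, then $u$ is entire meromorphic. For $N$ large depending on $\sigma$, its poles in $|\Ima z|\le\sigma$ are poles of $g$. For $0\le\Ima z\le\sigma$, $f_n$ is analytic, $f_n=F_n+O(n^{3\sigma+1-N})$ on $\Omega_n$, and
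\begin{equation}\label{2.3}
S:=u^*/u=O(|z|^{2\sigma/\veps})\qquad(|z|\to\infty).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For a solution $\psi$, put
\[
W_n=-ia_{n+1}(F_n\psi_{n+1}-F_{n+1}\psi_n),\qquad
W_n^\sharp=ia_{n+1}(F_n^*\psi_{n+1}-F_{n+1}^*\psi_n).
\]
Then
\begin{equation}\label{2.4}
\begin{gathered}
W_n-W_{n-1}=ie_nF_n\psi_n,\qquad W_n^\sharp-W^\sharp_{n-1}=-ie_n^*F_n^*\psi_n,\\
2\omega_n\psi_n=W_nF_n^*+W_n^\sharp F_n .
\end{gathered}
\end{equation}

(i) On $\ol{\bbC_+}$, $\Ima(p_{n+1}\bar p_n)\ge0$, so $|\Phi_n|^2\ge|p_n|^2+|p_{n+1}|^2$. Hence $W_n[p]$ has the form on the right of \eqref{2.1}, and $W_{n-1}[p]/W_n[p]=1+O(n^{-N})$. So $u=\lim W_n[p]$ exists, does not vanish, and obeys \eqref{2.1}. This formula shows that $u$ is independent of $N$ and positive on the imaginary axis. The recursion gives $\log|\Phi_n|=O(n\log n)$ on $\Omega_n\cap\ol{\bbC_+}$, and $\arg\Phi_n$ changes by at most $(n+1)\pi$ along a segment. Taking $n\approx|z|^{1/\veps}$ gives the bound on $U$.

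(ii) Let $X_n=(W_n,W_n^\sharp)$. By \eqref{2.4}, $X_{n-1}=(1+\mathcal E_n)X_n$, where the matrix $\mathcal E_n$ is analytic in $z$ and
\[
\mathcal E_n=O\bigl(n^{-N}(|F_n|+|F_n^*|)^2\bigr).
\]
This is $O(n^{-N})$ for $z\in\Omega_n$ with $|\Ima z|\le1/n$. By Cauchy's estimates, $X_\infty=\lim X_n$ exists on $\bbR$, and
\begin{equation}\label{2.5}
X_\infty=\Pi_nX_n,\qquad\partial_x^k(\Pi_n-1)=O(n^{k+1-N})\quad(|x|\le n^\veps,\ k<N-1).
\end{equation}
Let $f$ be the solution with $X_\infty=(0,2)$. The estimate on $f_n-F_n$ follows from \eqref{2.4}. Since $X_\infty[p]=(u,u^*)$, we get $p=\frac12(uf^*+u^*f)$. As $N$ is arbitrary, $u$ is smooth.

Let $p_n^\circ$ be the polynomials of the second kind, so $q_n=p^\circ_n+q_0p_n$. The argument in (i) shows that $W_n[p^\circ]$ converges locally uniformly on $\ol{\bbC_+}$. For $z\in\bbC_+$, the point $-W_n[p^\circ]/W_n[p]$ lies in the $n$th Weyl disk, because $\Ima(F_{n+1}/F_n)<0$. It therefore tends to $q_0(z)$. So $q_0$ is continuous on $\ol{\bbC_+}$, and $W_n[q]\to0$ there. On $\bbR$, then, $q$ is a multiple of $f$. Comparing
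\[
a_{n+1}(q_np_{n+1}-q_{n+1}p_n)=-1,\qquad a_{n+1}(f_np_{n+1}-f_{n+1}p_n)=iu
\]
gives $q=if/u$. Finally, $\pi w=\Ima q_0=\Rea(\bar uf_0)/|u|^2=|u|^{-2}$.

(iii) For $|\Ima z|\le\sigma$, $\mathcal E_n=O(n^{2\sigma-N})$ away from the poles of $F$ and $F^*$. So $\Pi_n$, and with it $u$ and $f_n$, continue to this region, where $f_n=F_n+O(n^{3\sigma+1-N})$. The $W_n[p]$ converge uniformly on small circles about the excluded points, and their only poles are those of $g$, of bounded order. So $u$ is meromorphic with poles as stated. In $\bbC_+$, $f_n=-iuq_n$ is analytic, and the maximum principle extends the estimate for $f_n$ to the excluded disks. Lastly, with $n\approx|z|^{1/\veps}$,
\[
|u^*|\le C\|X_n[p]\|\le Ca_n|F_n^*||\Phi_n|\le Cn^{2\sigma}|u|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}, assuming condition \textup{(a)}]
Since $w=1/(\pi uu^*)$, the zeros of $w$ in the lower half-plane are the poles of $u$, with multiplicity. If $a^-=0$, then $g$ has no alternating terms and no poles, so $u$ is entire.

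Otherwise, let $a^-$ have order $\rho$. The alternating part of $g$ is $-2(D+2iz)^{-1}a^-$ plus terms of order less than $\rho-\delta$. So the only possible poles of $u$ in $\Ima z\ge\rho/2$ are the points $z_0=is/2$, where $s$ is an exponent of $a^-$ with $\Rea s=\rho$. Let $k$ be the highest power of $\log n$ that multiplies $n^s$ in $a^-$. Then $g$ has a pole of order $k+1$ at $z_0$, with leading coefficient $c(-1)^nn^s(1+o(1))$, $c\neq0$. As $s=-2iz_0$,
\[
(z-z_0)^{k+1}F_n(z)\big|_{z=z_0}=c'F_n^*(z_0)(1+o(1)),\qquad c'\ne0 .
\]
Insert this in $W_n[p]$ and use \eqref{2.1} at $\bar z_0$. We get $(z-z_0)^{k+1}u(z)|_{z=z_0}=-c'\,\ol{u(\bar z_0)}\ne0$. So $w$ has a zero of multiplicity $k+1$ at $z_0$, and by evenness at $-z_0$. Since $s=2i(-z_0)$, the theorem follows.
\end{proof}

\section{The Turning Point and the Series for $Q$}\label{s3}

Let $Q=-\log w=\log\pi+2\Rea U$ and $\cN(v)=\#\{n:2a_n\le v\}$. We first need bounds that are accurate up to powers of $x$. The argument is adapted from \cite{KLS}.

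\begin{lemma}\label{L3.1}
There are $c,C>0$ such that, for large $x$,
\begin{gather}
wp_n^2\le x^C(n+1)^{-\lambda}\quad(n\geq0),\qquad wp_n^2\le e^{-cx^\beta}\quad(n\le\tfrac34x^\beta),\label{3.1}\\
Q(x)=2\int_0^x\frac{x\,\cN(v)}{v\sqrt{x^2-v^2}}\,dv+O(\log x).\label{3.2}
\end{gather}
\end{lemma}

\begin{proof}
There is an $n_0$ with $a_n-a_{n-1}\asymp n^{\lambda-1}$ for $n\ge n_0$. Let $M\sim x^\beta$ be the largest $n$ with $2a_{n+1}\le x$. For $n\le M+1$, write $x=2a_n\cosh\gamma_n$ and $\xi_n^\pm=a_ne^{\pm\gamma_n}$. From $n_0$ on, $\xi^+$ decreases and $\xi^-$ increases.

The monic polynomials obey $P_{n+1}=xP_n-a_n^2P_{n-1}$. For large $x$, $P_{n_0}\ge\xi_{n_0}^+P_{n_0-1}>0$. By induction, $P_n\ge\xi_n^+P_{n-1}$, that is, $p_n\ge e^{\gamma_n}p_{n-1}$, for $n_0\le n\le M$. On the other hand, $Y_n=P_n-\xi_n^-P_{n-1}$ obeys $Y_{n+1}\le\xi_n^+Y_n$, and $Y_M\ge(1-e^{-2\gamma_M})P_M\ge x^{-C}P_M$. Therefore
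\[
\log p_M=\sum_{n\le M}\gamma_n+O(\log x).
\]

For $n\ge M+3$ we have $2a_n-x\ge x^{-C}$. We use Dombrowski's identity \cite{Dom}: the quantity
\[
T_n=a_n^2(p_n^2+p_{n-1}^2)-xa_np_np_{n-1}
\]
obeys $T_{n+1}-T_n=(a_{n+1}^2-a_n^2)p_n^2$. Since $T_n\ge(a_n^2-x^2/4)p_n^2$, $T_n$ increases while $T_n/(4a_n^2-x^2)$ decreases. Hence $|\Phi_n|=x^{O(1)}p_M$ for $M\le n\le2x^{1/\veps}$. For $n\ge x^{1/\veps}$, \eqref{2.1} gives $a_n|\Phi_n|^2\asymp|u|^2$. So $|u|=x^{O(1)}p_M$, and \eqref{3.1} follows. So does \eqref{3.2}, because $\gamma_n=\int_{2a_n}^xxv^{-1}(x^2-v^2)^{-1/2}dv$.
\end{proof}

\begin{lemma}\label{L3.2}
Each derivative of $U$ is polynomially bounded on $\bbR$.
\end{lemma}

\begin{proof}
The zeros $z_j$ of $\Phi_n$ lie in $\Ima z<0$. For real $t\in\Omega_n$, the Christoffel--Darboux formula, \eqref{2.1}, and \eqref{3.1} give
\[
\sum_j\frac{|\Ima z_j|}{|t-z_j|^2}=\frac{\sum_{m\le n}p_m(t)^2}{a_{n+1}|\Phi_n(t)|^2}\le n^C .
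\]
Taking $t=\Rea z_j$, we see that every zero is at distance at least $n^{-C}$ from $[-n^\veps,n^\veps]$. On this interval, then, $|\Phi_n^{(k)}|\le n^{C_k}|\Phi_n|$. By \eqref{2.5} with $n\approx|x|^{1/\veps}$, $u^{(k)}/u$ is polynomially bounded.
\end{proof}

To go beyond \eqref{3.2}, we use the linear recursion obeyed by squares of solutions, familiar from the Volterra lattice. For a sequence $\ell$, let $\ell_n^+=\ell_n+\ell_{n+1}$ and
\begin{align*}
(\cL\ell)_n&=a_{n+1}^2\ell^+_{n+1}-a_n^2\ell^+_{n-1}-x^2(\ell_{n+1}-\ell_n),\\
\cB_n&=a_n^2\ell_n^+p_{n-1}^2+a_n^2\ell^+_{n-1}p_n^2-2xa_n\ell_np_np_{n-1},
\end{align*}
with $a_0=0$. If $c_n=a_np_np_{n-1}$, then \eqref{1.1} gives
\begin{equation}\label{3.3}
c_{n+1}+c_n=xp_n^2,\qquad a_{n+1}^2p_{n+1}^2-a_n^2p_{n-1}^2=x(c_{n+1}-c_n).
\end{equation}
These imply
\begin{equation}\label{3.4}
\cB_{n+1}-\cB_n=(\cL\ell)_np_n^2,\qquad\cB_0=0 .
\end{equation}
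By \eqref{2.1}, $\pi wa_n(p_n^2+p_{n-1}^2)\to1$. So, if $\ell_n\to0$ and the limit on the right exists,
\begin{equation}\label{3.5}
\pi w\sum_{n=0}^\infty(\cL\ell)_np_n^2=\tfrac12\lim_{n\to\infty}n^\lambda\ell_n^+ .
\end{equation}

\begin{proposition}\label{P3.3}
Let $\phi_n$ have a complete series of order at most $s_0<\lambda-1$. Then
\[
\Sigma_\phi(x):=\pi w(x)\sum_{n=0}^\infty\phi_np_n(x)^2
\]
has a complete series of order at most $\beta(s_0+1)-1$. If, for large $n$, $\phi_n=\phi(n)$ is a finite series without alternating terms, then
\begin{equation}\label{3.6}
\Sigma_\phi(x)=\int_{x^\beta}^\infty\frac{\phi(t)\,dt}{\sqrt{t^{2\lambda}-x^2}}+O(x^{\beta(s_0+1)-1-\delta}).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=n/x^\beta$. Let $\cS^m$ consist of the smooth $b$ on $[\frac12,\infty)$ with $b^{(j)}=O(y^{m-j})$ for all $j$. Fix $\eta\in(0,\delta)$ so that $m:=\lambda-1-\eta>s_0$. Call a function of $(n,x)$ \emph{admissible of degree $\rho$} if, for each $N$, it equals $O(x^{-N}y^m)$ plus a finite sum of terms
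\[
x^s(\log x)^k\,b(y),\qquad\Rea s\le\rho,\quad b\in\cS^m,
\]
in the region $y\ge\frac34$. If $\beta=1$, the terms may carry a factor $(-1)^n$. Substituting $n=x^\beta y$ shows that $\phi$ is admissible of degree $\beta s_0$.

For $b\in\cS^m$, put
\[
G(y)=\frac{\sgn(y-1)}{|y^{2\lambda}-1|^{1/2}}\int_1^y\frac{b(t)\,dt}{|t^{2\lambda}-1|^{1/2}},\qquad
I(b)=\int_1^\infty\frac{b(t)\,dt}{(t^{2\lambda}-1)^{1/2}} .
\]
The substitution $t=1+v(y-1)$ shows that $G$ is smooth across the turning point $y=1$. Moreover,
\[
(y^{2\lambda}-1)G'+\lambda y^{2\lambda-1}G=b,\qquad G-I(b)y^{-\lambda}\in\cS^{-\lambda-\eta}.
\]
We claim that
\begin{align}
\cL\bigl[x^{\beta-2}G(y)\bigr]&=b(y)+\cdots,\label{3.7}\\
\cL\bigl[\tfrac12x^{-2}(-1)^nb(y)\bigr]&=(-1)^nb(y)+\cdots\qquad(\beta=1),\label{3.8}
\end{align}
where the dots are admissible of degree less than $-\delta$. To see this, write
\begin{equation}\label{3.9}
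(\cL\ell)_n=(a_{n+1}^2-a_n^2)\ell_{n+1}^++a_n^2(\ell^+_{n+1}-\ell^+_{n-1})-x^2(\ell_{n+1}-\ell_n)
\end{equation}
and apply Taylor's theorem. In \eqref{3.7}, the leading parts of the three terms lie in $\cS^{\lambda-1}$ and add up to $b$. Every correction has an extra factor $x^{-\beta}\partial_y$, or an extra monomial in $n$ of order less than $-\delta$. This includes the contribution of the alternating part of $a_n^2$, which has order less than $1-\delta$. Each such factor lowers the degree by more than $\delta$ and maps $\cS^{\lambda-1}$ to $\cS^m$. In \eqref{3.8}, the last term of \eqref{3.9} is $(-1)^nb$ up to degree $-1$. There $\ell^+$ is a first difference, so the other two terms have degree $-2$.

Apply \eqref{3.7} and \eqref{3.8} to the terms of $\phi$, then to the resulting errors, and so on. After finitely many steps we have $\ell$, set to zero for $y<\frac12$, with $\cL\ell=\phi+O(x^{-N}y^m)$ for $y\ge\frac34$. For $y<\frac34$, $\cL\ell-\phi$ is polynomially bounded in $x$. By \eqref{3.1},
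\[
\Sigma_\phi=\pi w\sum_n(\cL\ell)_np_n^2+O(x^{C-N}),
\]
with $C$ independent of $N$. By \eqref{3.5}, a term $x^s(\log x)^kx^{\beta-2}G(y)$ of $\ell$ contributes $x^{s+\beta-1}(\log x)^kI(b)$, and the alternating terms contribute nothing. This gives the complete series. The first step of the construction gives the integral in \eqref{3.6}.
\end{proof}

\begin{proposition}\label{P3.4}
$\tau=\Ima U'$ has a differentiable complete series on $\bbR$. If $\beta=1$, then $\tau=O(\log x)$.
\end{proposition}

\begin{proof}
Fix $x$ and let $K_n=\sum_{m<n}p_m^2=a_n(p_n'p_{n-1}-p_{n-1}'p_n)$. Insert $p_n=\Rea(\bar uf_n)$ and use $a_n(f_n\bar f_{n-1}-\bar f_nf_{n-1})=-2i$. The terms containing $\bar u^2$ tend to zero, because $(F_n/F_{n-1})'\to0$. We find
\begin{equation}\label{3.10}
\pi wK_n=-\tau+\tfrac12a_n\Rea(F_n'\bar F_{n-1}-F_{n-1}'\bar F_n)+o(1).
\end{equation}

Let $\beta=1$. The right side of \eqref{3.10} is $-\tau+\log n+o(1)$. Take $\ell_n=n^{-1}\log n$ for $n\geq1$ and $\ell_0=0$. Then $\pi w\cB_n=\log n+o(1)$, and
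\[
1-\cL\ell=\phi^{(0)}+x^2\phi^{(1)},
\]
where $\phi^{(0)}$ has negative order and $\phi^{(1)}_n=\ell_{n+1}-\ell_n$. By \eqref{3.4}, $\tau=-\Sigma_{\phi^{(0)}}-x^2\Sigma_{\phi^{(1)}}$. By Proposition~\ref{P3.3}, this has a complete series and is $O(\log x)$.

Let $\beta>1$. Call a series in $n$ \emph{polynomial} if its coefficients are polynomials in $x$. On these, $\cL$ equals $n^\lambda\partial_nn^\lambda$ plus terms whose order is lower by at least $\delta$, and $n^\lambda\partial_nn^\lambda$ maps the finite series onto themselves. So there is a finite polynomial series $\ell$ with
\[
1-\cL\ell=\sum_jx^{2j}\phi^{(j)},
\]
a finite sum in which each $\phi^{(j)}$ has order less than $\lambda-1$. By \eqref{3.4}, $\pi w(K_n-\cB_n)$ converges to $\sum_jx^{2j}\Sigma_{\phi^{(j)}}$. By \eqref{2.2} and \eqref{3.10},
\[
\pi w(K_n-\cB_n)=-\tau+\xi_n+\Rea\bigl((\bar u/u)F_n^2\xi_n'\bigr)+o(1),
\]
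with finite polynomial series $\xi,\xi'$. Averaging over two consecutive values of $n$ preserves this form and the limit. It also lowers the order of $\xi'$ by $\lambda$, since $F_{n+1}^2/F_n^2=-1+O(n^{-\lambda})$. After finitely many averagings, the term with $\xi'$ is $o(1)$, so the new $\xi_n$ converges to its constant term. Thus $\tau+\sum_jx^{2j}\Sigma_{\phi^{(j)}}$ is a polynomial in $x$, and $\tau$ has a complete series.

In both cases, the remainders are $O(x^{-N})$, and by Lemma~\ref{L3.2} their $k$th derivatives are $O(x^{C_k})$ with $C_k$ independent of $N$. The Landau--Kolmogorov inequality on unit intervals shows that the series is differentiable.
\end{proof}

It remains to pass from $\Ima U$ to $\Rea U$. Put $\zeta=-iz$. Let $\cH$ be the class of functions that are analytic in $\bbC_+$, smooth on $\ol{\bbC_+}$, real on the imaginary axis, and have a differentiable complete series in $\zeta$, uniformly on $\ol{\bbC_+}$. If $V(t)$ is a real finite series and $x>0$, then
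\begin{equation}\label{3.11}
\Rea V(-ix)=\cos(\tfrac\pi2D)V(x),\qquad\Ima V(-ix)=-\sin(\tfrac\pi2D)V(x).
\end{equation}
Both operators map each space $x^s\bbC[\log x]$ onto itself. Their kernels are spanned by the odd and by the even integer powers, respectively.

\begin{lemma}\label{L3.5}
Let $h\in C^\infty(\bbR)$ be real and even, with a differentiable complete series. Then $h=\Rea V$ for some $V\in\cH$. If instead $h$ is odd, then $h=\Ima V$ for some $V\in\cH$.
\end{lemma}

\begin{proof}
Take $h$ even; the odd case is the same. By \eqref{3.11}, we can remove the terms of $h$ successively and find a real finite series $V_N$ in $1+\zeta$ such that $h_N=h-\Rea V_N$ and its derivatives are $O(|x|^{-N})$. The function $(\pi i)^{-1}\int h_N(t)(t-z)^{-1}dt$ has real part $h_N$ on $\bbR$. It and its derivatives have expansions in powers of $1/z$ on $\ol{\bbC_+}$, up to $O(|z|^{2-N})$. Add it to $V_N$. By reflection and Liouville's theorem, the results for different $N$ differ by polynomials, so each of them lies in $\cH$.
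\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in Theorems~\ref{T1.1} and \ref{T1.2}]
By Proposition~\ref{P3.4} and Lemma~\ref{L3.5}, $\Ima U=\Ima V$ on $\bbR$ for some $V\in\cH$. Since $U$ is polynomially bounded, $U-V$ is a polynomial. So $U\in\cH$, and $Q$ has a differentiable complete series. Its leading term is read off from \eqref{3.2}, $\cN(v)=v^\beta+O(v^{\beta-\delta})$, and
\begin{equation}\label{3.12}
2\int_0^x\frac{x\,v^s\,dv}{v\sqrt{x^2-v^2}}=\Beta(\tfrac s2,\tfrac12)\,x^s\qquad(\Rea s>0).
\end{equation}

Now let $\beta=1$. We know that $w=1/(\pi u^2S)$ is meromorphic and that $S$ has finitely many poles in $0\le\Ima z\le2\sigma$. Let $V$ now denote a partial sum of the series for $U$ with error $O(|z|^{-N})$. It is analytic in $\Rea z>0$. Since $\tau=O(\log x)$, we have $\Rea(V^*-V)=O(\log|z|)$ in this half-strip, with a constant independent of $N$. So $Se^{V-V^*}-1$ is $O(x^{-N})$ on $\bbR$ and, by \eqref{2.3}, $O(|z|^C)$ in the half-strip, with $C$ independent of $N$. Apply the two-constants theorem in the rectangles $[x-1,x+1]\times[0,2\sigma]$. For $0\le\Ima z\le\sigma$, it gives the bound $O(|z|^{C-\theta N})$, where $\theta>0$ depends only on $\sigma$. Hence
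\[
-\log w=\log\pi+V+V^*+O(|z|^{C-\theta N})
\]
there. The rest of the strip follows from $w(z)=w(-z)=w^*(z)$.
\end{proof}

\section{Rational Changes of the Weight}\label{s4}

\begin{lemma}\label{L4.1}
For fixed $z\in\bbC_+$, the sequences $p_{n+1}/p_n-i$ and $q_{n+1}/q_n+i$ have complete series of negative order.
\end{lemma}

\begin{proof}
Let $\beta=1$. For $q_n$, use Proposition~\ref{P2.2}(iii). For $p_n$, average
\[
p_n=\tfrac12(uF_n^*+u^*F_n)+O(n^{C-N})
\]
over a small circle about $z$. If $z$ is a pole of $u^*$ or $F^*$, this only introduces powers of $\log n$ in the lower terms. So $p_n$ is $2^{-1/2}u(z)i^nn^{-iz-1/2}$ times $1$ plus a complete series of negative order.

Let $\beta>1$. Then $a_k|F_kF_k^*|\to1$. Also, $|F_k|$ is eventually decreasing, and $k^{-N}|F_k^*|^2$ eventually increases to infinity. By \eqref{2.1}, $|p_k|\le C|F_k^*|$. So \eqref{2.4} gives $W_n^\sharp[p]=O(n^{1-N}|F_n^*|^2)$, and hence $p_n=\frac12uF_n^*(1+O(n^{1-N}))$.

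Next, $|p_kq_k|\le1/\Ima z$, so $|q_k|\le Ca_k|F_k|$. As $W_n[q]\to0$, \eqref{2.4} gives $W_n[q]=O(n^{2-N}|F_n|^2)$. The identity $W_n[p]q_n-W_n[q]p_n=iF_n$ now yields $q_n=iu^{-1}F_n(1+O(n^{2-N}))$. Since $N$ is arbitrary, we are done.
\end{proof}

\begin{proposition}\label{P4.2}
Let $r$ be an even rational function that is finite and positive on $\bbR$. Then the normalization of $r\,d\mu$ obeys \textup{(a)}, and its parameters $\wti a_n$ are such that $2n^{-\lambda}\wti a^+(n)-1$ has order less than $-\delta$.
\end{proposition}

\begin{proof}
It suffices to take $r=|P|^{\pm2}$, where $P$ is monic with $d\le2$ distinct zeros $z_j\in\bbC_+$, placed symmetrically about the imaginary axis. Let $h_n$ and $\wti h_n$ be the squared norms of the monic orthogonal polynomials for $d\mu$ and $r\,d\mu$, so that $a_n^2=h_n/h_{n-1}$. Put $k=n\pm d$. We use the formulae of Christoffel and Uvarov in the form
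\begin{equation}\label{4.1}
\wti h_n=h_k\Bigl(1\pm\sum_{j,l}(\Gamma^{-1})_{jl}\Bigr),
\end{equation}
where, for the two signs respectively,
\[
\Gamma_{jl}=\sum_{m<k}\frac{p_m(z_j)\ol{p_m(z_l)}}{p_k(z_j)\ol{p_k(z_l)}},\qquad
\Gamma_{jl}=\sum_{m\ge k}\frac{q_m(z_j)\ol{q_m(z_l)}}{q_k(z_j)\ol{q_k(z_l)}} .
\]
Indeed, for the upper sign, $\wti h_n$ is the least squared $L^2(d\mu)$ norm of a monic polynomial of degree $k$ that vanishes at the $z_j$. For the lower sign, it is the least squared norm of a monic polynomial of degree $k$ plus a combination of the functions $(x-z_j)^{-1}=\sum_mq_m(z_j)p_m$. Solving these least squares problems gives \eqref{4.1}.

By the Christoffel--Darboux formula and Lemma~\ref{L4.1}, in both cases $\Gamma_{jl}/a_k$ equals $2i/(z_j-\bar z_l)$ plus a complete series of negative order. The limit is an invertible Cauchy matrix. So $\wti h_n/h_k=1+a_k^{-1}(c+\xi_k)$, where $c$ is a constant and $\xi$ has a complete series of negative order. It follows that $\wti a_n-a_{n\pm d}$ has a complete series of negative order. Since $\delta<\lambda$, this proves both claims.
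\end{proof}

\section{Stability at Infinity}\label{s5}

Put $\veps'=\veps$ if $\beta=1$, and $\veps'=\veps(1-\lambda)/4$ if $\beta>1$. It will be essential that $\veps'$ depends only on $\beta$ and $\delta$. As before, $S=u^*/u$.

\begin{theorem}\label{T5.1}
Let $\mu\in\cJ_\delta$ and $L\ge2$. Suppose that $\log E\in\cH$ and $E=1+O(|z|^{-L})$. If $\beta=1$, suppose also that $(E-E^*)S$ extends analytically from $\bbR$ to $0\le\Ima z\le L$ and is $O(|z|^{-L})$ there. Then the Jacobi parameters of $|E|^{-2}d\mu$ obey
\[
\wti a_n=a_n\bigl(1+O(n^{-\veps'(L-1)})\bigr).
\]
\end{theorem}

\begin{proof}
Norms and inner products are those of $L^2(d\mu)$. Put
\[
\eta=n^{-\veps'(L-1)},\qquad\varphi=E-1,\qquad\psi=E^{-1}-1,\qquad\chi(x)=\chi_0(n^{-\veps'}x),
\]
where $\chi_0\in C_0^\infty(-1,1)$ is real and equals $1$ on $[-\frac12,\frac12]$. On $\bbR$ we have $\Ima q_n=\pi wp_n$. Define
\[
v_1=p_n+\frac{\chi\Ima(\bar\varphi q_n)}{\pi w},\qquad v_2=p_n+\frac{\chi\Ima(\psi q_n)}{\pi w}.
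\]
We will show that $v_1$ is almost a polynomial of degree $n$, and that $|E|^{-2}v_1$ is almost orthogonal to those of lower degree.

Where $\chi=1$, $v_2=|E|^{-2}v_1$. Elsewhere, $\varphi,\psi=O(\eta)$. Since $\|\chi q_n/w\|^2=\pi\int\chi^2|f_n|^2dx=O(1)$, we get
\begin{equation}\label{5.1}
\bigl\|v_2-|E|^{-2}v_1\bigr\|=O(\eta).
\end{equation}

For $m\le n$, $p_m(z)q_n(z)=\int p_mp_n(t-z)^{-1}d\mu(t)$. Therefore
\[
\langle v_2,p_m\rangle-\delta_{mn}=\frac1\pi\Ima\int\chi\psi\,p_mq_n\,dx=\frac1\pi\Ima\int\Psi\,p_np_m\,d\mu,
\]
where $\Psi(t)=\int\chi\psi\,(t-x-i0)^{-1}dx$. Without the factor $\chi$ this integral would vanish, since $\psi$ is analytic in $\bbC_+$. So $\|\Psi\|_\infty$ is bounded by a multiple of the sum of the $C^1$ and $L^1$ norms of $(1-\chi)\psi$, which is $O(\eta)$. By Bessel's inequality,
\begin{equation}\label{5.2}
\sum_{m\le n}|\langle v_2,p_m\rangle-\delta_{mn}|^2=O(\eta^2).
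\end{equation}

For $m\ge n$, use the identities
\[
\Ima(\bar\varphi q_n)\Ima q_m=\Ima q_n\Ima(\varphi q_m)-\Ima E\,\Ima(q_nq_m),\qquad q_nq_m=-\pi wSf_nf_m .
\]
They give
\[
\langle v_1,p_m\rangle-\delta_{mn}=\frac1\pi\Ima\int\chi\varphi\,p_nq_m\,dx+\frac1\pi\Ima I_m,\qquad
I_m=\int\chi\,(\Ima E)\,Sf_nf_m\,dx .
\]
The first term is $O(\eta)$ in $\ell^2$, exactly as above. The second is an analog of the Marchenko kernel, and we claim that it too is $O(\eta)$ in $\ell^2(m\geq n)$.

Let $\beta>1$. Then $f_nf_m$ is $e^{\Theta_n+\Theta_m}$ times a function with as many bounded derivatives as we wish. The phase has derivative of size $m^{1-\lambda}$, and its higher derivatives are no larger. Since $U\in\cH$ and $U=O(|z|^{2/\veps})$, we have $S^{(k)}=O(n^{k(1-\lambda)/2})$ on the support of $\chi$. So each integration by parts gains $m^{-(1-\lambda)/2}$, and $I_m=O(m^{-k})$ for all $k$.

Let $\beta=1$. The function $H_m=(2i)^{-1}(E-E^*)Sf_nf_m$ is analytic in $0\le\Ima z\le L$, so
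\[
I_m=\int\chi(x)H_m(x+iL)\,dx+i\int_0^L\!\!\int\chi'(x)H_m(x+iy)\,dx\,dy .
\]
By Proposition~\ref{P2.2}(iii), $|f_nf_m|\le C(nm)^{-1/2-y}$ here. The norm of this bound in $\ell^2(m\ge n)$ is $O(n^{-2y}y^{-1/2})$. By Minkowski's inequality, the two terms are $O(n^{-2L})$ and $O(n^{-\veps L})$ in $\ell^2$.

In both cases, then,
\begin{equation}\label{5.3}
\sum_{m\ge n}|\langle v_1,p_m\rangle-\delta_{mn}|^2=O(\eta^2).
\end{equation}
Let $\mathcal A$ be the set of polynomials $p_n+\sum_{m<n}\xi_mp_m$. By \eqref{5.3}, $v_1$ is within $O(\eta)$ of some $\hat v_1\in\mathcal A$. By \eqref{5.2}, $v_2$ is within $O(\eta)$ of some $\hat v_2$ with $\langle P,\hat v_2\rangle=1$ for all $P\in\mathcal A$. Let $P\in\mathcal A$ minimize $\int P^2|E|^{-2}d\mu$. The minimum is $\wti h_n/h_n$, and $\|P\|=O(1)$ because $|E|\asymp1$. By minimality and \eqref{5.1},
\[
\wti h_n/h_n=\langle P,|E|^{-2}\hat v_1\rangle=\langle P,\hat v_2\rangle+O(\eta)=1+O(\eta).
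\]
Since $\wti a_n^2=\wti h_n/\wti h_{n-1}$, the theorem follows.
\end{proof}

\section{From the Weight to the Jacobi Parameters}\label{s6}

We first record how a small change of the $a_n$ moves the phase of $u$.

\begin{lemma}\label{L6.1}
Let $\mu\in\cJ_\delta$ have $a^-=0$. Let $\psi$ be a real finite series of order at most $s_0\le-1$, put $\psi_n=\psi(n)$ for $n\geq1$ and $\psi_0=0$, and let $\hat a_n=a_n\exp(\psi_n+\psi_{n-1})$. Then
\begin{equation}\label{6.1}
\Ima(\hat U-U)(x)=2x\int_{x^\beta}^\infty\frac{\psi(t)\,dt}{\sqrt{t^{2\lambda}-x^2}}+O(x^{\beta(s_0+1)-\delta}).
\end{equation}
The main term maps the real finite series of order at most $s_0$ onto those of order at most $\beta(s_0+1)$.
\end{lemma}

\begin{proof}
Consider $a_n\exp(\nu\psi_n+\nu\psi_{n-1})$ for $0\le\nu\le1$. These lie in $\cJ_\delta$. Their series have fixed monomials, coefficients polynomial in $\nu$, and uniform remainders, so the estimates of Sections~\ref{s2} and \ref{s3} are uniform in $\nu$. Differentiate \eqref{1.1} in $\nu$, multiply by $p_n$, sum, and use \eqref{3.3}. This gives
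\[
a_{n+1}(p_{n+1}\dot p_n-p_n\dot p_{n+1})=2x\sum_{m\le n}\psi_mp_m^2+(\psi_{n+1}-\psi_n)c_{n+1}.
\]
So $\partial_\nu\arg\Phi_n\to2x\Sigma_\psi$ uniformly in $\nu$. By \eqref{2.1},
\[
\Ima(\hat U-U)=2x\int_0^1\Sigma_\psi\,d\nu+\lim_{n\to\infty}\arg(\hat F_n/F_n).
\]
The last limit is zero. This is clear for $\beta=1$, and for $\beta>1$ it holds because $\hat\Theta_n-\Theta_n$ has no constant term. Now \eqref{3.6} gives \eqref{6.1}.

The main term sends $t^s$ to $\beta\,\Beta(\frac{1-\rho}2,\frac12)x^\rho$, where $\rho=\beta(s+1)$. The coefficient is analytic and nonzero for $\Rea\rho\le0$. Differentiating in $s$ gives the last claim.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)} in Theorems~\ref{T1.1} and \ref{T1.2}]
Let $\wti w=e^{-\wti Q}$ obey (b) with $\alpha=\frac12$, and let $\wti a_n$ be its Jacobi parameters. If $\beta=1$, the series for $\wti Q$ is differentiable by Cauchy's estimates. By Lemma~\ref{L3.5}, $\wti Q=\log\pi+2\Rea\wti U$ for some $\wti U\in\cH$. Below, $c$ denotes various positive constants.

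\smallskip
\emph{Step 1: Terms of positive order.} The coefficient in \eqref{3.12} does not vanish. So there is a real finite series $\cN_0(v)$, with leading term $v^\beta$ and all terms of positive order, whose image under the integral in \eqref{3.2} is the part of $\wti Q$ of positive order. Define $a_n>0$ by $\cN_0(2a_n)=n$ for large $n$, and arbitrarily otherwise. Solving this equation by iteration shows that the corresponding measure $\mu_1$ obeys (a) with $a^-=0$. By \eqref{3.2},
\begin{equation}\label{6.2}
\wti Q-Q_1=O(\log^Cx).
\end{equation}
Fix $\delta$ so that $\mu_1\in\cJ_\delta$ and, if $\beta=1$, so that $\wti w$ has no zeros in $|\Ima z|\le\delta/2$. Let $L\ge2$ be arbitrary, and fix an integer $N\ge L+2L/\veps$.

\smallskip
\emph{Step 2: The phase.} By \eqref{6.2} and \eqref{3.11}, the terms of positive order in $\wti U-U_1$ are odd powers of $\zeta$. Subtract them from $\wti U$, which leaves $\Rea\wti U$ unchanged on $\bbR$. Now $\Ima(\wti U-U_1)$ has order at most $0$.

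If this function has order at most $\rho\le0$, Lemma~\ref{L6.1} supplies a change of $\mu_1$ after which it has order at most $\rho-\delta$. The change preserves $\mu_1\in\cJ_\delta$ and $a^-=0$. It also preserves \eqref{6.2}, by \eqref{3.2}, because it alters $\cN(v)$ by $O(\log^Cv)$. After finitely many changes, $\Ima(\wti U-U_1)=O(x^{-N-2})$.

By \eqref{3.11}, the terms of $\wti U-U_1$ of order greater than $-N-2$ are then even powers of $\zeta$. By \eqref{6.2}, no positive power occurs. So a positive multiple $H$ of $\exp(\wti U-U_1)$ obeys $\wti w=cw_1/|H|^2$ on $\bbR$, and
\begin{equation}\label{6.3}
H=1+\sum_{j=1}^NH_jz^{-j}+O(|z|^{-N-1}).
\end{equation}

\smallskip
\emph{Step 3: A rational factor.} If $\beta>1$, put $L'=0$. If $\beta=1$, the identity $HH^*=cw_1/\wti w$ continues $H$ to an entire meromorphic function. Both weights have their series in strips, so \eqref{6.3} holds in every half-plane $\Ima z\ge-\sigma$. In this case, choose $L'\ge L$ so that $H$ has no pole on $\Ima z=-L'$.

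We claim that there is a rational function $R$, real on the imaginary axis, such that:
\begin{enumerate}
\item[(i)] $H-R$ has no poles in $\Ima z\ge-L'$ and is $O(|z|^{-N})$ there;
\item[(ii)] if $\beta=1$, then $H^*(H-R)$ has no poles in $0\le\Ima z\le L'$;
\item[(iii)] $|H-R|<\frac12\inf_{\bbC_+}|H|$ on $\ol{\bbC_+}$.
\end{enumerate}
In the variable $t=(z+iL'+i)^{-1}$, the half-plane in (i), together with $\infty$, is a closed disk. Subtract from $H$ its finitely many principal parts there, and then a Hermite interpolating polynomial in $t$. What remains is $ZH^\circ$. Here $Z$ is a polynomial in $t$ with the zeros that (i) and (ii) require, and $H^\circ$ is continuous on the disk and analytic inside. Approximating $H^\circ$ uniformly by a polynomial gives $R$ obeying (i)--(iii). Since $H(z)=\ol{H(-\bar z)}$, we may replace $R$ by its average with $\ol{R(-\bar z)}$. This proves the claim.

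By (iii), $R$ has no zeros or poles in $\ol{\bbC_+}$. Let $\mu$ be the probability measure with weight $w=cw_1/|R|^2$, and let $E=H/R$. Then $\log E\in\cH$, $E=1+O(|z|^{-N})$ at infinity in $\Ima z\ge-L'$, and $\wti w=cw/|E|^2$. By Proposition~\ref{P4.2}, $\mu$ obeys (a), and if $\beta>1$, then $\mu\in\cJ_\delta$.

If $\beta=1$, two more facts are needed. The functions
\begin{align*}
RR^*-HH^*&=R(R^*-H^*)+H^*(R-H),\\
HR^*-H^*R&=H(R^*-H^*)+H^*(H-R)
\end{align*}
are analytic in $0\le\Ima z\le L$, and $1/w_1$ is entire by Theorem~\ref{T1.3}. The first line shows that $1/w-c/\wti w$ is analytic in this strip, so $w$ has the same zeros there as $\wti w$. By Theorem~\ref{T1.3} and Proposition~\ref{P4.2}, $\mu\in\cJ_\delta$. The second line shows that
\[
(E-E^*)S=\frac{E-E^*}{\pi wu^2}=c\,\frac{HR^*-H^*R}{w_1u^2}
\]
is analytic in the strip. By \eqref{2.3} and the choice of $N$, it is $O(|z|^{-L})$.

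\smallskip
\emph{Step 4: Conclusion.} Theorem~\ref{T5.1} applies and gives
\[
\wti a_n=a_n\bigl(1+O(n^{-\veps'(L-1)})\bigr),
\]
where $a_n$ are the parameters of a measure in $\cJ_\delta$. The numbers $\delta$ and $\veps'$ were fixed before $L$, and $L$ is arbitrary. So $\wti a_n$ has a complete series of the form required in (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akh} N.~I.~Akhiezer, \textit{The Classical Moment Problem}, Hafner, New York, 1965.

\bibitem{AG} A.~I.~Aptekarev and J.~S.~Geronimo, \textit{Measures for orthogonal polynomials with unbounded recurrence coefficients}, arXiv:1408.5349.

\bibitem{BMN} W.~C.~Bauldry, A.~M\'at\'e, and P.~Nevai, \textit{Asymptotics for solutions of systems of smooth recurrence equations}, Pacific J. Math. \textbf{133} (1988), 209--227.

\bibitem{CFJ} P.~A.~Clarkson, A.~Fradi, and K.~Jordaan, \textit{On the asymptotic expansion of the recurrence coefficients for generalized Freud weights}, arXiv:2612.11113.

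\bibitem{Jost2} D.~Damanik and B.~Simon, \textit{Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity}, arXiv:math/0502487.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides, and X.~Zhou, \textit{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm. Pure Appl. Math. \textbf{52} (1999), 1491--1552.

\bibitem{Dod} M.~Dodelson, \textit{Black holes from chaos}, arXiv:2501.06170.

\bibitem{Dom} J.~Dombrowski, \textit{Tridiagonal matrix representations of cyclic self-adjoint operators}, Pacific J. Math. \textbf{114} (1984), 325--334.

\bibitem{Fr} G.~Freud, \textit{On the coefficients in the recursion formulae of orthogonal polynomials}, Proc. Roy. Irish Acad. Sect. A \textbf{76} (1976), 1--6.

\bibitem{JN} J.~Janas and S.~Naboko, \textit{Jacobi matrices with power-like weights---grouping in blocks approach}, J. Funct. Anal. \textbf{166} (1999), 218--243.

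\bibitem{KLS} Y.~Kreimer, Y.~Last, and B.~Simon, \textit{Monotone Jacobi parameters and non-Szeg\H{o} weights}, J. Approx. Theory \textbf{157} (2009), 144--171.

\bibitem{KM} T.~Kriecherbauer and K.~T.-R.~McLaughlin, \textit{Strong asymptotics of polynomials orthogonal with respect to Freud weights}, Internat. Math. Res. Notices (1999), 299--333.

\bibitem{LL} E.~Levin and D.~S.~Lubinsky, \textit{Orthogonal Polynomials for Exponential Weights}, Springer, New York, 2001.

\bibitem{LMS} D.~S.~Lubinsky, H.~N.~Mhaskar, and E.~B.~Saff, \textit{A proof of Freud's conjecture for exponential weights}, Constr. Approx. \textbf{4} (1988), 65--83.

\bibitem{LKMK} O.~Lunt, T.~Kriecherbauer, K.~T.-R.~McLaughlin, and C.~von Keyserlingk, \textit{Emergent random matrix universality in quantum operator dynamics}, arXiv:2504.18311.

\bibitem{MNZ} A.~M\'at\'e, P.~Nevai, and T.~Zaslavsky, \textit{Asymptotic expansions of ratios of coefficients of orthogonal polynomials with exponential weights}, Trans. Amer. Math. Soc. \textbf{287} (1985), 495--505.

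\bibitem{PCASA} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi, and E.~Altman, \textit{A universal operator growth hypothesis}, Phys. Rev. X \textbf{9} (2019), 041017.

\bibitem{MSF} B.~Simon, \textit{Meromorphic Szeg\H{o} functions and asymptotic series for Verblunsky coefficients}, Acta Math. \textbf{195} (2005), 267--285.

\bibitem{Jost3} B.~Simon, \textit{Jost functions and Jost solutions for Jacobi matrices, III. Asymptotic series for decay and meromorphicity}, arXiv:math/0503392.

\bibitem{Yaf} D.~R.~Yafaev, \textit{Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials}, arXiv:2202.02087.

\end{thebibliography}

\end{document}
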